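# The $W$-String Spectrum at All Levels

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We prove that the "frozen" scalars of a $W$ string decouple at every level. The result holds for the $W$ algebra of any simple Lie algebra, any set of frozen directions, any real background-charge parameter and any non-resonant intercept. For $W_N$ there is also a direct oscillator proof, valid for complex background charge. We then find all physical states of the critical theories, and their norms, at non-zero spacetime momentum. There are no ghosts precisely when the Lie algebra is simply laced, or is $C_n$ with a short root left unfrozen.

## 1. Introduction

A $W$ string is built from scalar fields realising a $W$ algebra, whose currents are imposed as constraints. In the usual realisations [1,2] the spacetime coordinates enter only through their stress tensor, while a few other scalars appear explicitly. Pope, Romans, Sezgin and Stelle [3] argued that for $W_3$ the explicit scalar is frozen: its momentum is fixed and its oscillators are absent from physical states. Taking its shifted momentum to be real, they checked this up to level 5, and checked positivity of norms up to level 2.

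Later work admitted imaginary frozen momenta, and found the effective Virasoro intercepts for $W_N$ [4,5] and for the $D$ and $E$ series [6]. Physical states with frozen oscillators then do exist. They were null in the low-level examples of [5,7], and this was expected to persist at all levels [5,6,7]. West's no-ghost theorem for $W_3$ [8] takes it as an assumption. BRST analyses of $W_3$ and $W_4$ [9] support the same picture, but use the explicit BRST operators of those two algebras. We know of no all-level proof for general $N$, or for the other Lie algebras.

In this paper we give such a proof. It does not need criticality, a BRST operator, or any special form for the spacetime theory. Section 2 treats $W_N$, and section 3 treats an arbitrary simple Lie algebra. In sections 4 and 5 we deduce the spectrum of every critical theory and decide which are free of ghosts. As in [3], the constraints are imposed directly on matter states, and we consider one chirality.

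Let $\mathfrak g$ be simple of rank $\ell$, with long roots of squared length 2. We write $W$ for its Weyl group, $\Lambda$ for the root lattice, and $\Lambda_+$ for the non-negative integer combinations of simple roots. The half-sums of positive roots and coroots are $\rho$ and $\rho^\vee$. Take $\ell$ scalars with currents $J=-\partial\varphi$, so that $[J^i_m,J^j_n]=-m\,\delta^{ij}\delta_{m+n,0}$, and set

$$T=-\tfrac12 J\cdot J+Q\cdot\partial J,\qquad Q=b\rho+\rho^\vee/b,\qquad c=\ell+12Q^2. \tag{1}$$

We label the Fock space $F_P$ by $P=J_0+Q$, which is $i\hat p$ in the notation of [3] and may be any complex vector. The ground state $|P\rangle$ has conformal weight

$$\Delta(P)=\tfrac12(Q^2-P^2). \tag{2}$$

The Miura transformation realises the $W$ algebra $\mathcal W$ of $\mathfrak g$ on these scalars. For any set $I$ of simple roots, $\mathcal W$ lies in a larger algebra $\mathcal W_I$ [10]. This is the product of the Miura algebras of the components of $I$ with the currents orthogonal to $I$. The scalars orthogonal to $I$ are the *frozen* ones. We denote the Weyl group and root lattice of $I$ by $W_I$ and $\Lambda_I$.

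It follows that $\mathcal W$ acts on

$$M=V\otimes F_\lambda , \tag{3}$$

where $F_\lambda$ is a Fock space of the frozen scalars and $V$ is any module for the remaining factor of $\mathcal W_I$. We assume only that $L_0$ is diagonalisable on $V$, with finite-dimensional eigenspaces and spectrum in $\Delta_0+\mathbb Z_{\ge0}$ for some $\Delta_0$. In string theory $I$ is a single root, and $V$ is the Virasoro module describing spacetime.

On states annihilated by all positive modes of $\mathcal W$, the zero modes act through the algebra of $W$-invariant polynomials in $P$ [11]. Such a state is a *highest-weight state with intercept $x$* if the zero modes take the same values on it as on $|x\rangle$. Only the Weyl orbit of $x$ matters. The same definitions apply to $\mathcal W_I$, with $W_I$ in place of $W$.

Fix $x$. The *physical* states of $M$ are its $\mathcal W$ highest-weight states with intercept $x$. The conjugate (contragredient) space is $M^*=V^*\otimes F_{-\lambda}$, and its physical states are those with intercept $-x$. A physical state is *null* if it pairs to zero with all physical states of $M^*$. It is *spurious* if it is a sum of negative modes of $\mathcal W$ acting on other states. Spurious states are null.

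We shall use the following observation twice:

$$\text{if } M^* \text{ has no physical states, then every physical state of } M \text{ is spurious.} \tag{4}$$

To see this, divide the $L_0=\Delta(x)$ subspace of $M$ by the images of the negative modes. A non-spurious physical state gives a joint eigenvector of the zero modes in this finite-dimensional quotient. The dual of the quotient then has a joint eigenvector with the same eigenvalues, and this is a physical state of $M^*$.

## 2. Freezing the coordinates of the $W_N$ string

In this section $b$ is any non-zero complex number, and $q=b+1/b$. We adjoin one auxiliary scalar, kept in its zero-momentum ground state, so as to have $N$ orthonormal currents $J^1,\dots,J^N$. Put

$$\mathcal J^a(z)=P_a+\sum_{k\ne0}J^a_kz^{-k},\qquad \mathcal D=z\partial_z .$$

Apply the Miura operator $(J^1-q\partial)\cdots(J^N-q\partial)$ to $z^m$ and divide by $z^{m-N}$. With $u=q\big(m-\tfrac12(N-1)\big)$, the result is

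$$A(z)=(\mathcal J^1-u-q\mathcal D)\cdots(\mathcal J^N-u-q\mathcal D)\,1=\sum_nA_n(u)z^{-n}. \tag{5}$$

The difference $J^{N-1}-J^N$ enters only through its stress tensor, which we replace by that of $V$. The frozen momenta are $P_1,\dots,P_{N-2}$. A physical state obeys, for all $u$,

$$A_n(u)\psi=0\quad(n>0),\qquad A_0(u)\psi=\prod_{i=1}^N(x_i-u)\,\psi . \tag{6}$$

**Theorem 1.** *(a) Let $\psi\neq0$ satisfy (6), and let $\beta$ be either $b$ or $1/b$. Then there is an integer $d\ge0$ such that*

$$P_1+d/\beta\in\{x_1,\dots,x_N\}, \tag{7}$$

*and $d=0$ exactly when $\psi$ contains no $J^1$ oscillators. In that case $\psi$ satisfies (6) for $N-1$ fields, with the entry $P_1$ deleted from $x$.*

*(b) Suppose that, for at least one of the two values of $\beta$, no difference $x_i-x_j$ is a positive integer multiple of $1/\beta$. Then every physical state containing a frozen oscillator is spurious.*

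The proof uses a first-order form of the differential equation for a degenerate vertex operator [1]. Write $J_k=J^1_k$, and let $B(z)=\sum_nB_nz^{-n}$ be the expression (5) with its first factor omitted. Then $B$ commutes with $J_k$, and

$$A_n=(P_1-u+qn)B_n+\sum_{k\ne0}J_kB_{n-k}. \tag{8}$$

Introduce

$$E(z)=\exp\Big(-\beta\sum_{k>0}\frac{J_{-k}}{k}z^k\Big)\exp\Big(\beta\sum_{k>0}\frac{J_k}{k}z^{-k}\Big). \tag{9}$$

It satisfies $[J_k,E]=\beta z^kE$ for $k\neq0$, and $\mathcal DE=-\beta\sum_{k\ne0}z^{-k}\!:\!J_kE\!:$.

Let $A_<$ and $B_<$ denote the parts of $A(z)$ and $B(z)$ with $n<0$, and let $A_\ge=A-A_<$. We normal order $A_<E+EA_\ge$ with respect to the $J_k$. Two kinds of terms in (8) produce commutators.

- Each term with $n<0$ and $k>0$ gives $\beta B_lz^{-l}E$, where $l=n-k$. There are $-l-1$ such terms for each $l<0$.
- Each term with $n\ge0$ and $k<0$ gives $-\beta B_lz^{-l}E$. There are $l$ such terms for each $l>0$.

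Their sum is $\beta(\mathcal DB-B_<)E$. The normal-ordered terms give $(P_1-u)BE-q(\mathcal DB)E-\beta^{-1}B\,\mathcal DE$. Since $q-\beta=\beta^{-1}$, the derivatives combine:

$$(A_<+\beta B_<)E+EA_\ge=\big(P_1-u-\beta^{-1}\mathcal D\big)(BE). \tag{10}$$

Acting on any state, each coefficient of $z$ in this calculation is a finite sum.

Now apply (10) to $\psi$. The right-hand exponential in (9) turns $\psi$ into a polynomial in $1/z$ with constant term $\psi$. Let $d$ be its degree. Then $E(z)\psi=z^{-d}\big(\psi'+O(z)\big)$ with $\psi'\ne0$. Since $A_<$ and $B_<$ contain only positive powers of $z$, the coefficient of $z^{-d}$ in (10) reads

$$\prod_{i=1}^N(x_i-u)\,\psi'=(P_1+d/\beta-u)\,\psi''(u). \tag{11}$$

Here $\psi''(u)$, the coefficient of $z^{-d}$ in $BE\psi$, is polynomial in $u$. Setting $u=P_1+d/\beta$ proves (7).

Expanding the exponential order by order shows that $d=0$ if and only if $J_k\psi=0$ for all $k>0$. In that case, the part of (6) without $J^1$ oscillators is

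$$(P_1-u+qn)B_n\psi=\delta_{n,0}\prod_i(x_i-u)\,\psi,\qquad n\ge0 .$$

Dividing by the linear factor completes the proof of (a).

For (b), let $\psi$ be physical and not spurious. By (4), $M^*$ contains a physical state $\chi\neq0$. Suppose that one of $\psi$ and $\chi$ contains a frozen oscillator, and let $a\le N-2$ be the first index for which $J^a$ oscillators occur. Applying (a) repeatedly to both states gives

$$P_a+d/\beta=x_i,\qquad -P_a+\tilde d/\beta=-x_j,\qquad d+\tilde d\ge1 .$$

Hence $x_i-x_j=(d+\tilde d)/\beta$, contrary to the hypothesis. This proves Theorem 1.

For the critical $W_N$ string, $b^2=(N+1)/N$ and $x=\rho/\sqrt{N(N+1)}$ [5]. Thus $|x_i-x_j|\le b\,(N-1)/(N+1)<b$, and (b) applies for every $N$.

Let us compare with the known results for $W_3$. Here $b=4/\sqrt{12}$ and $x=(1,0,-1)/\sqrt{12}$. Write $P_1=-\nu/\sqrt{12}$. The momentum used in [3] is then $p_1=\frac17(7+\nu)\,iQ_1$, with $Q_1^2=\frac{49}8$. States without frozen oscillators have $\nu=0,\pm1$. By (7) with $\beta=1/b$, all other physical states have

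$$\nu\in\{3,4,5,\ 7,8,9,\ 11,12,13,\ \dots\}. \tag{12}$$

The explicit solutions up to level 4 in [7] have $\nu=3,4,5,7,8$, in agreement with (12). Real $\hat p_1$ forces $\nu=0$. In the setting of [3], therefore, frozen oscillators are strictly absent at every level.

Some condition on $x$ is needed in (b). Take $N=3$ and $b>0$, with simple roots $\alpha_1,\alpha_2$, and choose $P$ with $P\cdot\alpha_1=-q$ and $P\cdot\alpha_2=q$. Consider

$$\psi=\alpha_1\cdot J_{-1}|P\rangle,\qquad \chi=\alpha_2\cdot J_{-1}|-P\rangle .$$

Each is a level-one Virasoro primary in the direction of its own root, and is unexcited in the orthogonal direction. They are therefore highest-weight states, with intercepts $x=P+b\alpha_1$ and $-P+b\alpha_2$. The second intercept is a permutation of $-x$. Their pairing is proportional to $\alpha_1\cdot\alpha_2\neq0$. So $\psi$ is not null, although it contains $J^1_{-1}$. In this example both $b$ and $1/b$ occur among the differences $x_i-x_j$.

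## 3. Freezing for an arbitrary Lie algebra

From now on $b$ is real and positive. We call $x$ *non-resonant* if

$$x\cdot\alpha^\vee\notin b\,\mathbb Z\quad\text{for every root }\alpha. \tag{13}$$

This property is preserved by $W$ and by shifts in $b\Lambda$. It implies that $wx-x\in b\Lambda$ only for $w=1$, because the group of such $w$ is generated by the reflections in the roots violating (13) [12].

**Theorem 2.** *Let $\mathfrak g$ and $I$ be arbitrary, and let $x$ be non-resonant. The space (3) splits into $\mathcal W_I$-modules, $M=M^0\oplus M'$, with the following properties.*

*(a) The physical states in $M^0$ are exactly the sums of $\mathcal W_I$ highest-weight states of $M$ with intercepts $wx$, $w\in W$. In particular, they contain no frozen oscillators.*

*(b) Every physical state in $M'$ is spurious.*

*The dual splitting of $M^*$ has the same properties for $-x$.*

We first show that the intercept of a highest-weight state in a Fock space is displaced from the momentum only in the direction of positive roots. We then use the fact that conjugation reverses this displacement.

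### Highest-weight states in a Fock space

We need two published results on Drinfeld–Sokolov reduction $H$, at the level $k=-h^\vee-1/b^2$, where $h^\vee$ is the dual Coxeter number.

Shift the mode index of each field of weight $\gamma\in\Lambda$ by the height of $\gamma$, so that $n\to n+\rho^\vee\!\cdot\gamma$. As raising operators of the affine algebra $\hat{\mathfrak g}$, take all modes of positive shifted index, together with the zero modes of the negative-root currents. On the corresponding category $\mathcal O$, the functor $H$ is the "minus" reduction of Frenkel, Kac and Wakimoto. We label a highest weight $\mu$ by $P=b(\mu-\rho-k\rho^\vee)$.

**(A)** (Arakawa [11], §7.) On this category the cohomology is concentrated in one degree, and $H$ is exact. It sends the Verma and dual Verma modules labelled by $P$ to the Verma and dual Verma modules of $\mathcal W$ with intercept $P$. These have the same character as $F_P$. It sends the irreducible module labelled by $P$ either to zero or to the irreducible $\mathcal W$-module with intercept $P$. The second alternative holds if $P$ is non-resonant.

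**(B)** (Wakimoto realisation [13].) The algebra $\hat{\mathfrak g}$ is realised on the scalars together with one $\beta\gamma$ pair $(a_\alpha,a^*_\alpha)$, of weights $(\alpha,-\alpha)$, for each positive root. The Cartan currents are $J/b$ plus bilinears in $a,a^*$. The positive-root currents are

$$e_\alpha=a_\alpha+\sum_{\gamma>\alpha}R_{\alpha\gamma}(a^*)\,a_\gamma, \tag{14}$$

where $R_{\alpha\gamma}$ is a polynomial of weight $\alpha-\gamma$. The reduction of the $\beta\gamma$ vacuum module is one-dimensional, and the resulting realisation of $\mathcal W$ on the scalars is the Miura realisation.

Let $X_P$ be the Wakimoto module whose ground state is labelled by $P$ and is annihilated by the shifted modes $a_{\alpha,n}$ with $n\ge1$ and $a^*_{\alpha,n}$ with $n\ge0$. Its creation operators have the same weights and indices as the lowering operators of $\hat{\mathfrak g}$. So it has the character, and hence the composition factors, of the Verma module labelled by $P$.

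These factors have labels $P'\in P+b\Lambda$. The Casimir operator requires $\frac12(P^2-P'^2)$ to be a non-negative integer. Since $b$ is real, only finitely many $P'$ qualify, and both modules have finite length.

The differential defining $H$ does not involve the scalars. Thus $H(X_P)$ is a sum of copies of one Fock space, whose momentum differs from $P$ by at most a constant. By (A) it has the composition factors of the Verma module with intercept $P$, for every $P$. There is therefore just one copy, and the constant is zero:

$$H(X_P)=F_P. \tag{15}$$

In particular we have the *linkage property*: both $F_P$ and the Verma module with intercept $P$ have finite length, and their composition factors have intercepts in $P+b\Lambda$, up to $W$.

**Lemma.** *If $P$ is non-resonant, every highest-weight state in $F_P$ has an intercept of the form $P+b\eta$ with $\eta\in\Lambda_+$.*

By linkage the intercept can be written as $P'=P+b\eta$ with $\eta\in\Lambda$. We first lift the state to $X_P$.

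Work with finite-length modules whose composition factors have labels in $P+b\Lambda$ and the same Casimir eigenvalue as $X_P$. By (A), $H$ annihilates none of these irreducible modules. Being exact, it annihilates no non-zero homomorphism.

Embed $X_P$ in a module $Y$ of this class that has a finite filtration by dual Verma modules. To construct $Y$, choose a finite-dimensional generating subspace of the dual of $X_P$ that is stable under the Borel subalgebra. Induce it to $\hat{\mathfrak g}$, keep the summand with the required generalised Casimir eigenvalue, and dualise.

Let $\hat M$ be the Verma module labelled by $P'$, and suppose that its dual occurs $m$ times in the filtration of $Y$. There are no extensions of Verma modules by dual Verma modules in category $\mathcal O$, so $\dim\mathrm{Hom}(\hat M,Y)=m$. On the other hand,

$$\dim\mathrm{Hom}_{\mathcal W}\big(H(\hat M),H(Y)\big)\le m .$$

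Indeed, the only highest-weight state of a dual Verma module is its ground state, and distinct labels in $P+b\Lambda$ are not Weyl conjugate. Since $H$ is injective on homomorphisms, it is a bijection between these two spaces.

Our state defines a non-zero map $H(\hat M)\to F_P\subset H(Y)$, which therefore equals $H(f)$ for some $f:\hat M\to Y$. The composite of $f$ with $Y\to Y/X_P$ is annihilated by $H$, so it vanishes. Hence $X_P$ contains a state $v\ne0$ annihilated by all $e_{\alpha,n}$ with $n\ge1$, whose weight exceeds that of the ground state by $\eta$.

Now sort the monomials of $X_P$ by the number of their $a$ oscillators and by the total height of these oscillators. For $n\ge1$, the terms of $e_{\alpha,n}$ coming from (14) are of three kinds.

1. The mode of $a$ annihilates and all modes of $a^*$ create. The $a$ oscillators of the state are unchanged.
2. The mode of $a$ annihilates and so does some mode of $a^*$. The number of $a$ oscillators falls.
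3. The mode of $a_\gamma$ creates. Since $n\ge1$, some mode of an $a^*_\delta$ annihilates, and $\delta$ has smaller height than $\gamma$. Either the number of $a$ oscillators falls, or it is unchanged and their total height rises.

Take the component $v_0$ of $v$ with the largest number of $a$ oscillators and, among these, the smallest total height. It must be annihilated by the terms of the first kind alone.

Those terms consist of $\partial/\partial a^*_{\alpha,-n}$, plus multiples of derivatives with respect to $a^*$ oscillators of greater height. Descending induction on the height of $\alpha$ shows that $v_0$ contains no $a^*$ oscillators. Its weight relative to the ground state is then a sum of positive roots. So $\eta\in\Lambda_+$, which proves the Lemma.

### Proof of Theorem 2

Linkage and the Lemma also apply to each simple factor of $\mathcal W_I$. (For a factor made of short roots, one rescales $b$ so as to keep the vectors $b\alpha$ fixed.) Call two intercepts *equivalent* if they are related by $W_I$ and a shift in $b\Lambda_I$. Then

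$$M=\bigoplus_C M_C, \tag{16}$$

where all irreducible $\mathcal W_I$ subquotients of $M_C$ have intercepts in the equivalence class $C$.

This is the usual block decomposition (cf. [14]), and we recall the argument. A finitely generated submodule of $M$ has a finite filtration by highest-weight modules, so it has finite length. A non-split extension of two non-isomorphic irreducible modules is a quotient of a Verma module, or the dual of such a quotient. By linkage, its two intercepts are equivalent. Every finitely generated submodule therefore splits according to classes, and so does their union $M$.

Suppose that $M_C$ contains a physical state $\psi\ne0$, and let $U$ be the $\mathcal W_I$-module that it generates. The lowest level of $U^*$ contains a highest-weight state, with intercept $-P$ for some $P\in C$. Transposing, we obtain a non-zero map from $U$ to the dual Verma module of $\mathcal W_I$ with intercept $P$. This map does not annihilate the generator $\psi$. The lowest conformal weight in $U$ is $\Delta(P)$. Using $W_I$, we arrange that

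$$\mathrm{Re}\,P\cdot\alpha\ge0\quad\text{for all }\alpha\in I. \tag{17}$$

The state $\psi$ also survives in an irreducible quotient of $U$, which is a subquotient of a Fock space with momentum in $C$. Linkage for $\mathcal W$ then gives

$$wx=P+b\eta,\qquad w\in W,\quad\eta\in\Lambda. \tag{18}$$

In particular, $P$ is non-resonant, and $w$ and $\eta$ are unique.

Replacing $P$ by an equivalent intercept changes $\eta$ only by an element of $\Lambda_I$. The coefficients in $\eta$ of the simple roots *outside* $I$ therefore depend only on $C$. We call them $n_j(C)$. They are defined for every class contained in $Wx+b\Lambda$.

Next, the dual Verma module just obtained is $F_P$. By the Lemma, a $\mathcal W_I$ highest-weight state in $F_P$ has intercept $P+b\zeta$ with $\zeta\in\Lambda_I\cap\Lambda_+$. Its level is

$$\Delta(P+b\zeta)-\Delta(P)=-b\,P\cdot\zeta-\tfrac12b^2\zeta^2. \tag{19}$$

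By (17), this has negative real part unless $\zeta=0$. So the ground state is the only such state. The canonical map from $F_P$ to the dual Verma module is consequently injective, and it is bijective because the characters agree.

Thus $\psi$ maps to a non-zero physical state in $F_P$. The Lemma for $\mathcal W$ shows that $\eta\in\Lambda_+$ in (18). Hence

$$n_j(C)\ge0\quad\text{for all }j. \tag{20}$$

Let $M^0$ be the sum of the $M_C$ for which the $n_j(C)$ are defined and all vanish, and let $M'$ be the sum of the others.

The conjugate block $M_C^*$ has class $-C$. With respect to the intercept $-x$, its integers are $-n_j(C)$. If a block of $M'$ contains a physical state, then some $n_j(C)$ is positive. Its conjugate violates (20) and so has no physical states. Part (b) now follows from (4).

If $M_C$ lies in $M^0$, then $\eta\in\Lambda_I\cap\Lambda_+$. The level of $\psi$ above the bottom of $U$ is given by (19) with $\zeta=\eta$, and it is non-negative. So $\eta=0$, and $\psi$ lies at the bottom of $U$. It is therefore annihilated by all positive modes of $\mathcal W_I$.

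The zero modes of $\mathcal W_I$ act on $\psi$ through the $W_I$-invariant polynomials, modulo the ideal generated by the $W$-invariant polynomials that vanish at $x$. Since $x$ has trivial stabiliser in $W$, this quotient is the algebra of functions on the finite set $W_I\backslash Wx$. Hence $\psi$ is a sum of $\mathcal W_I$ highest-weight states with intercepts $wx$. Conversely, such states are physical and lie in $M^0$. This proves (a). The same reasoning applies to $M^*$, and Theorem 2 follows.

## 4. Physical states and their norms

We now specialise to critical strings. If the currents have spins $s_i$, anomaly cancellation requires

$$c=\sum_i2(6s_i^2-6s_i+1)=2\ell+48\,\rho\cdot\rho^\vee .$$

By (1), this says $12(b\rho-\rho^\vee/b)^2=\ell$. One solution is $b^2=(h+1)/h^\vee$, where $h$ is the Coxeter number. The other is the same solution for the dual root system, under the symmetry $b\alpha\leftrightarrow\alpha^\vee/b$ of the Miura algebra [10]. Since $\mathfrak g$ is arbitrary, it suffices to take

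$$b^2=\frac{h+1}{h^\vee},\qquad x=b\rho-\rho^\vee/b . \tag{21}$$

For simply-laced algebras this is the intercept used in [3–6]. For the others we adopt it as part of the definition of the theory. It gives $\Delta(x)=\frac12\sum_is_i(s_i-1)$, as the ghost vacuum requires. (Our $B_n$ algebra is bosonic, and is not the algebra with a fermionic current often called $WB_n$.)

The intercept (21) is always non-resonant. For a root $\gamma$,

$$\frac{x\cdot\gamma^\vee}{b}=\rho\cdot\gamma^\vee-\frac{h^\vee}{h+1}\,\frac{2}{\gamma^2}\,\mathrm{ht}\,\gamma . \tag{22}$$

Here $0<|\mathrm{ht}\,\gamma|<h$. The integer $2h^\vee/\gamma^2$ is prime to $h+1$ in every case, as the table below shows. So (22) is never an integer, and Theorem 2 applies.

Let $I$ consist of one simple root $\alpha$, and put $t=\frac12b^2\alpha^2$. Its values, with numerator $h+1$ and denominator $2h^\vee/\alpha^2$, are as follows.

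| $\mathfrak g$ | $\alpha$ long | $\alpha$ short |
|---|---|---|
| $A,D,E$ | $(h+1)/h$ | – |
| $B_n$, $n\ge3$ | $(2n+1)/(2n-1)$ | $(2n+1)/(4n-2)$ |
| $C_n$, $n\ge2$ | $(2n+1)/(n+1)$ | $(2n+1)/(2n+2)$ |
| $F_4$ | $13/9$ | $13/18$ |
| $G_2$ | $7/4$ | $7/12$ |

By Theorem 2 there is one sector for each coset in $W_I\backslash W$. Choose the representative $w$ so that $\gamma=w^{-1}\alpha$ is positive, and set $r=\rho\cdot\gamma^\vee$ and $s=\rho^\vee\!\cdot\gamma$. The frozen momentum $\lambda$ is the component of $wx$ orthogonal to $\alpha$.

The components of $Q$ and $wx$ along $\alpha$ have squares $(t+1)^2/2t$ and $(rt-s)^2/2t$. Up to spurious states, the physical states are therefore $v\otimes|\lambda\rangle$, where $v\in V$ is a Virasoro primary with

$$c_{\rm eff}=26-c_t,\qquad \Delta_{\rm eff}=1-h_{r,s}, \tag{23}$$

$$c_t=1-\frac{6(t-1)^2}{t},\qquad h_{r,s}=\frac{(rt-s)^2-(t-1)^2}{4t}. \tag{24}$$

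For spacetime we take $V=F^{1,1}_p\otimes K$. The first factor describes a Minkowski plane without background charge, at real momentum $p\ne0$. The second is any non-zero unitary Virasoro module of central charge $c_{\rm eff}-2$. In [3], $K$ comprises the transverse coordinates and the scalar $\varphi_2$.

The currents have real coefficients and $-x\in Wx$. Thus the conjugate physical states are just the physical states at frozen momentum $-\lambda$, which have the same $\Delta_{\rm eff}$. For $\lambda\ne0$ the inner product is off-diagonal between these two sectors. We follow the standard prescription [7] and identify them, so that the norm of $v\otimes|\lambda\rangle$ is that of $v$.

**Theorem 3.** *In the sector $w$, the physical states modulo null states are isometric to*

$$\Big[K\otimes L(c_t,h_{r,s})\Big]_{L_0=1-\frac12p^2}, \tag{25}$$

*where $L(c_t,h_{r,s})$ is the irreducible Virasoro module with its invariant form. At all other frozen momenta, every physical state is spurious. The theory is free of ghosts at all $p\neq0$ if and only if $\mathfrak g$ is simply laced, or $\mathfrak g=C_n$ and $\alpha$ is short.*

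The statement about other frozen momenta is contained in Theorem 2. For the effective sectors of $W_3$, West obtained (25) from a spectrum-generating algebra, and observed that positivity in such sectors requires a unitary minimal model [8]. We give a short derivation that covers every $K$.

We use the light-cone theorem for the ordinary Virasoro BRST operator [15]. Let $Z$ be a positive-energy Virasoro module of central charge 24 with an invariant Hermitean form, and let $p\ne0$. Then the relative cohomology of $F_p^{1,1}\otimes Z$ lies at ghost number zero, and is isometric to the $L_0=1-\frac12p^2$ subspace of $Z$. The proof uses only the light-cone oscillators and the ghosts, so the form on $Z$ may be indefinite or degenerate.

Take $Z=K\otimes\mathcal V$, where $\mathcal V$ is the Verma module with parameters $(c_t,h_{r,s})$. Filter the relative complex of $V\otimes\mathcal V$ by the level in $\mathcal V$ plus the antighost level. The BRST operator does not raise this quantity. The part that preserves it is the sum of two differentials: that for the cohomology of the positive Virasoro modes with values in $V$, and that for the homology of the negative modes with values in $\mathcal V$.

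Since $\mathcal V$ is free over the negative modes, all graded pieces of positive degree are acyclic. At ghost number zero, the cohomology of the remaining piece consists of the states $v\otimes|h_{r,s}\rangle\otimes|{\rm gh}\rangle$, with $v$ primary of weight $1-h_{r,s}$. Their inner products are those of the $v$.

The space of these primaries is thus isometric to the mass-shell subspace of $K\otimes\mathcal V$. Dividing each side by its radical gives (25).

It remains to decide when (25) is positive. For $c<1$, the unitary highest-weight Virasoro modules are exactly those in the Kac tables of the $(m,m+1)$ minimal models [16]. So the numerator and denominator of $t$ must differ by one. The table shows that this happens only for $A$, $D$, $E$, and for $C_n$ with $\alpha$ short.

In these cases the numerator and denominator are both at least $h$, while $1\le r,s\le h-1$. Every $h_{r,s}$ then lies in the Kac table, and (25) is positive definite.

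In all other cases the sector $w=1$ involves $L(c_t,0)$, which has states of both signs of norm. Any of these, multiplied by an $L_0$ eigenstate of $K$, lies on the mass shell for a suitable $p\ne0$. This proves Theorem 3.

For the long roots of $C_2=B_2$ and $G_2$, the table gives the $(3,5)$ and $(4,7)$ minimal models. These are the models found from explicit BRST operators in [17].

## 5. Masses and degeneracies

Take $D$ flat coordinates and one scalar with real background charge, as in [3], and use the definition $\mathcal M^2=-\bar p^ap_a$ proposed there. A state of level $n$ in the sector $w$ has

$$\mathcal M^2=2(n-1+h_{r,s}). \tag{26}$$

By (25), the numbers $g_n$ of physical states modulo null states are generated by

$$\sum_{n\ge0}g_ny^n=\frac{\chi_{r,s}(y)}{\prod_{k\ge1}(1-y^k)^{D-1}}, \tag{27}$$

where $\chi_{r,s}=1+O(y)$ is the normalised character of $L(c_t,h_{r,s})$.

In the ghost-free theories, (24) takes the form

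$$h_{r,s}=\frac{\kappa^2-1}{4m(m+1)} .$$

For simply-laced algebras, $m=h$ and $\kappa=\mathrm{ht}\,\gamma$. For $C_\ell$, one has $m=2\ell+1$, and $\kappa=j\pm i$ for the short root $\gamma=\epsilon_i\pm\epsilon_j$ with $i<j$. Thus $0\le h_{r,s}<\frac14$, and $h_{r,s}=0$ only when $\gamma$ is simple. The only massless states are therefore the level-one vectors in those sectors, each with $D-1$ polarisations.

For $W_3$, the restriction to real $\hat p_1$ selects the highest root, for which $h_{2,2}=\frac1{16}$. Then (26) gives $\mathcal M^2=-\frac{15}8,\frac18,\frac{17}8,\dots$. The Verma module with $c=\frac12$ and weight $\frac1{16}$ has no null state at level 1 and one at level 2. These are the masses and null states computed in [3]. By Theorem 3 and (26), this sector has neither ghosts nor massless states at any level.

## 6. Discussion

We have shown that coordinate freezing holds at all levels for every simple Lie algebra. For a non-resonant intercept, frozen excitations can displace the momentum only in the direction of positive roots. A non-zero inner product would need the opposite displacement in the conjugate space. Criticality enters this argument only by supplying a non-resonant intercept, and the example in section 2 shows that freezing can fail without one.

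For $W_3$, this proves the freezing claimed in [3] and removes the assumption made in [8]. For $W_N$ and the $D$ and $E$ series, it establishes the spectra and the absence of ghosts anticipated in [5,6]. It also singles out one further ghost-free family, based on $C_n$. Taking $I$ larger than one root, Theorem 2 reduces a $W$ string to $W$ strings of lower rank, with all their higher-spin intercepts given by the vectors $wx$.

Our results concern states of standard ghost structure. The BRST cohomology contains further sectors, such as the intercept-$\frac12$ sector of $W_3$ that is needed for modular invariance [8,9], and we have not treated these. Theorem 3 also excludes zero spacetime momentum, although Theorems 1 and 2 hold there.
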